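\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\mean}[1]{\langle #1\rangle_R}

\title[The energy scaling law for the regular cone]{An elementary proof of the energy scaling law for the regular cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We study a thin elastic disc of thickness $h$ with a conical reference metric. Olbermann showed that its minimal energy equals $C^*h^2|\log h|$ to leading order, with an explicit constant $C^*$, provided that the metric error is measured in $L^\infty$ and that the exponential map of the deformed sheet is a global chart. We give a short proof of this result from the inequalities of Wirtinger and Hardy. It bounds the average of the unit normal over discs, and uses neither Gauss curvature nor degree theory. The proof needs no assumption on the exponential map, determines the energy up to $O(h^2)$, and also applies when the metric error is measured in $L^2$.
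\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the result}
A disc of paper from which a wedge has been cut out takes the shape of a cone when the gap is closed. An exact cone has infinite bending energy, so the sheet has to stretch near the tip. The question is how the least elastic energy of this ``regular cone'' depends on the thickness $h$. The leading term was found by Olbermann \cite{Olb16}, and our aim is to give a simple proof of his theorem.

We first recall the setting. Let $B_R=\{x\in\R^2:|x|<R\}$, let $\rho,\vartheta$ be polar coordinates, and fix $m_0\in(0,1)$. The reference metric on $B_1$ is
\[
g_0=\mathrm{d}\rho\otimes\mathrm{d}\rho+m_0^2\rho^2\,\mathrm{d}\vartheta\otimes\mathrm{d}\vartheta\,.
\]
Let $\I$ be the set of all immersions $y\in C^\infty(B_1;\R^3)$. For $y\in\I$, the induced metric is $g_y=Dy^TDy$, the unit normal is $\nu_y=\partial_1y\wedge\partial_2y/|\partial_1y\wedge\partial_2y|$, and the energy is
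\[
I_h^\infty(y)=\|g_y-g_0\|^2_{L^\infty(B_1\setminus B_h)}+h^2\|D\nu_y\|^2_{L^2(B_1)}\,.
\]
In \cite{Olb16}, this energy is minimized over the subset $\A\subset\I$ defined by the following condition.

\begin{assumption}\label{ass}
The exponential map of $(B_1,g_y)$ at the origin maps a subset of $T_0B_1$ diffeomorphically onto $B_1$.
\end{assumption}

We set $C^*=2\pi(1-m_0^2)$.

\begin{theorem}\label{thm:main}
There is a constant $C=C(m_0)$ such that for all $0<h<1$,
\[
C^*|\log h|-C\;\le\;h^{-2}\inf_{y\in\I}I_h^\infty(y)\;\le\;h^{-2}\inf_{y\in\A}I_h^\infty(y)\;\le\;C^*|\log h|+C\,.
\]
\end{theorem}

Theorem~1 of \cite{Olb16} concerns the infimum over $\A$ for $h<\mathrm{e}^{-1}$. It has the same upper bound, and the lower bound $C^*|\log h|-\frac32\log|\log h|-C$. Since $\log|\log h|>0$ in that range, it is contained in Theorem~\ref{thm:main}.

The idea is as follows. Suppose for a moment that $g_y=g_0$. Then the surface $y(B_R)$ has area $\pi m_0R^2$, and its boundary has length $2\pi m_0R$. The integral of the normal over a surface depends only on the boundary curve, and by the isoperimetric inequality its length is here at most $\pi m_0^2R^2$. So the average of $\nu_y$ over $B_R$ has length at most $m_0$. As $\nu_y$ is a unit vector, its variance on $B_R$ is at least $1-m_0^2$. A weighted Poincar\'e inequality converts this variance into bending energy, and integration over $R$ produces the logarithm. No derivative of the metric appears, so an error in the metric is easy to carry along.

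For the same reason, one can also treat the more usual energy
\[
I_h(y)=\|g_y-g_0\|^2_{L^2(B_1)}+h^2\|D\nu_y\|^2_{L^2(B_1)}\,,
\]
which was left open in \cite{Olb16}.

\begin{theorem}\label{thm:L2}
Theorem~\ref{thm:main} remains true with $I_h$ in place of $I_h^\infty$.
\end{theorem}

\subsection{Scientific context}
The buckling of a sheet around a disclination was studied by Seung and Nelson \cite{SN88}, and a rigorous analysis under rotational symmetry is due to M\"uller and Olbermann \cite{MO14}. The proof in \cite{Olb16} passes to geodesic polar coordinates and estimates integrals of the Gauss curvature by interpolation. It then applies an isoperimetric inequality on the sphere to the degree of the Gauss map and sums over dyadic annuli. None of these steps is needed below.

The closest later works are \cite{Olb17,Olb18}. There Olbermann dispenses with Assumption~\ref{ass}, uses the $L^2$ membrane term, and in \cite{Olb18} removes the $\log|\log h|$ term. However, the bending term in these papers is $\|D^2y\|_{L^2}^2$, and the proofs rest on $\sum_i\det D^2y_i$ and an isoperimetric inequality for the maps $Dy_i$. Since $D\nu_y$ does not control the tangential part of $D^2y$, those lower bounds do not imply the ones above.

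Kupferman, Maor and Padilla-Garza \cite{KMP25} bound the Dirichlet energy of the normal for exactly isometric immersions, by means of an isoperimetric inequality for framed loops. In \cite{KMP26}, they use geometric rigidity to obtain a short proof of the $h^2|\log h|$ scaling in three-dimensional elasticity, without the sharp constant. They also point out the difficulty of allowing for stretching in the bound of \cite{KMP25}. Their results cover negative disclinations, about which we say nothing. For conical singularities that are forced by boundary conditions on a flat sheet, see Brandman, Kohn and Nguyen \cite{BKN13} and Conti and Dondl \cite{CD26}.

Our tools are all classical. The estimate \eqref{eq:hurwitz} is Hurwitz's proof of the isoperimetric inequality \cite{Hur01}, applied to a space curve. Lemma~\ref{lem:hardy} is a combination of the inequalities of Hardy and Wirtinger \cite{HLP}, for which we claim no novelty; see \cite{BBDGV07} for related Hardy--Poincar\'e inequalities. That the average of a sphere-valued map can only be far from the sphere if the map oscillates is familiar from the work of Schoen and Uhlenbeck \cite{SU83} and of Brezis and Nirenberg \cite{BN95}. As in \cite{Olb18}, we integrate over radii against $\mathrm{d}R/R$ and absorb the error in the membrane term by Young's inequality. What is new, to our knowledge, is the use of the mean normal in place of the curvature, and the observation that this gives the sharp constant.

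\subsection{Plan of the paper}
Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:mean} contains the upper bound and the estimate for the mean normal. In Section~\ref{sec:poincare} we bound the bending energy from below in terms of the mean normal. Both theorems are proved in Section~\ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:notation}
The letter $C$ denotes constants that depend only on $m_0$. We write $t_+=\max(t,0)$ and
\[
\mean{u}=\frac1{\pi R^2}\int_{B_R}u\dd x\,.
\]
Matrices carry the Euclidean norm, so that $|Du|^2=|\partial_\rho u|^2+\rho^{-2}|\partial_\vartheta u|^2$. As in \cite{Olb16}, a symmetric bilinear form is identified with its matrix in the frame $(\partial_\rho,\rho^{-1}\partial_\vartheta)$. In this frame, $g_0=\operatorname{diag}(1,m_0^2)$.

Given $y\in\I$, we abbreviate
\[
\nu=\nu_y\,,\qquad \delta=|g_y-g_0|\,,\qquad J=|\partial_1y\wedge\partial_2y|=\sqrt{\det g_y}\,.
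\]
The metric will enter only through the following two inequalities on $B_1\setminus\{0\}$:
\begin{equation}\label{eq:pointwise}
|\partial_\vartheta y|^2\le\rho^2(m_0^2+\delta)\,,\qquad |J-m_0|\le\frac{\delta}{m_0}\,.
\end{equation}
The first holds because $\rho^{-2}|\partial_\vartheta y|^2$ is the second diagonal entry of $g_y$. For the second, note that $g_0\ge m_0^2\,\id$, and hence
\[
(1-\delta/m_0^2)\,g_0\le g_y\le(1+\delta/m_0^2)\,g_0\,.
\]
Thus both eigenvalues of $g_y$ relative to $g_0$ lie within $\delta/m_0^2$ of $1$, and so does their geometric mean $J/m_0$.

Finally, we recall Wirtinger's inequality, which is immediate from Parseval's identity. If $f\in C^1(\R;\R^3)$ is $2\pi$-periodic with mean value $\bar f$, then
\begin{equation}\label{eq:wirtinger}
\int_0^{2\pi}|f|^2\dd\vartheta-2\pi|\bar f|^2=\int_0^{2\pi}|f-\bar f|^2\dd\vartheta\le\int_0^{2\pi}|f'|^2\dd\vartheta\,.
\end{equation}

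\section{The upper bound and the mean normal}\label{sec:mean}
As usual, the upper bound comes from rounding off the tip of the cone on the scale $h$.

\begin{lemma}\label{lem:upper}
For every $0<h<1$, there is $y\in\A$ such that $I_h^\infty(y)$ and $I_h(y)$ are both at most $h^2(C^*|\log h|+C)$.
\end{lemma}

\begin{proof}
Fix $\psi\in C^\infty(\R)$ with $\psi(t)=0$ for $t\le\frac12$ and $\psi(t)=t$ for $t\ge1$. Let
\[
Y(x)=\Big(m_0x,\sqrt{1-m_0^2}\,\psi(|x|)\Big)\,,\qquad y(x)=hY(x/h)\,.
\]
These maps parametrize smooth graphs, so they are immersions, and
\[
g_y=\operatorname{diag}\big(b(\rho)^2,m_0^2\big)\,,\qquad b(\rho)^2=m_0^2+(1-m_0^2)\,\psi'(\rho/h)^2\,,\qquad b>0\,.
\]
On $B_1\setminus B_h$ we have $g_y=g_0$ and $\nu=(-\sqrt{1-m_0^2}\,x/|x|,\,m_0)$, whence $|D\nu|^2=(1-m_0^2)/\rho^2$. This region contributes exactly $C^*h^2|\log h|$ to either energy. On $B_h$ we have $\delta\le C$, and by scaling, $\int_{B_h}|D\nu|^2\dd x=\int_{B_1}|D\nu_Y|^2\dd x\le C$. This proves the energy bounds.

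To check Assumption~\ref{ass}, note that the rays from the origin are meridians of a surface of revolution, and hence geodesics. Since $g_y(0)=m_0^2\,\id$, we have $\exp_0(\Phi(x))=x$ for
\[
\Phi(x)=\frac{x}{m_0|x|}\int_0^{|x|}b(\rho)\dd\rho\,.
\]
The map $\Phi$ is the identity near $0$, and $b>0$, so $\Phi$ is a diffeomorphism from $B_1$ onto a disc. Hence $y\in\A$.
\end{proof}

For the exact cone, the mean normal on every disc $B_R$ has length $m_0$. The next lemma says that it cannot be much longer for any sheet with nearly the same metric.

\begin{lemma}\label{lem:mean}
Let $y\in\I$, $0<h<R<1$ and $\e=\|g_y-g_0\|_{L^\infty(B_1\setminus B_h)}$. Then
\[
|\mean{\nu}|\le m_0+\frac{2h^2}{R^2}+\frac{2\e}{m_0^2}\,.
\]
\end{lemma}

\begin{proof}
For $0<r<1$, let $\gamma(\vartheta)=y(r\cos\vartheta,r\sin\vartheta)$. We have
\[
2J\nu=2\,\partial_1y\wedge\partial_2y=\partial_1(y\wedge\partial_2y)-\partial_2(y\wedge\partial_1y)\,,
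\]
so Green's formula gives
\[
V(r):=\int_{B_r}J\nu\dd x=\frac12\int_0^{2\pi}\gamma\wedge\gamma'\dd\vartheta=\frac12\int_0^{2\pi}(\gamma-\bar\gamma)\wedge\gamma'\dd\vartheta\,.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:wirtinger} and \eqref{eq:pointwise},
\begin{equation}\label{eq:hurwitz}
|V(r)|\le\frac12\int_0^{2\pi}|\gamma'|^2\dd\vartheta\le\pi r^2\Big(m_0^2+\frac1{2\pi}\int_0^{2\pi}\delta(r,\vartheta)\dd\vartheta\Big)\,.
\end{equation}
By continuity, $\delta\le\e$ everywhere on $\{h\le\rho<1\}$. Now we write
\[
\int_{B_R}\nu\dd x=\int_{B_h}\nu\dd x+\frac{V(R)-V(h)}{m_0}+\int_{B_R\setminus B_h}\Big(1-\frac J{m_0}\Big)\nu\dd x\,.
\]
Using $|\nu|=1$, \eqref{eq:hurwitz} and \eqref{eq:pointwise}, we obtain
\[
R^2|\mean{\nu}|\le h^2+(R^2+h^2)\Big(m_0+\frac\e{m_0}\Big)+(R^2-h^2)\frac\e{m_0^2}\,.
\]
Since $m_0<1$, the right hand side is at most $m_0R^2+2h^2+2R^2\e/m_0^2$.
\end{proof}

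\section{A weighted Poincar\'e inequality}\label{sec:poincare}
The sharp value of $C^*$ comes from the constant $1$ in the following inequality. The normal of the exact cone gives equality.

\begin{lemma}\label{lem:hardy}
For $u\in C^1(\overline{B_R};\R^3)$,
\[
\int_{B_R}|u-\mean{u}|^2\dd x\le\int_{B_R}|x|^2|Du|^2\dd x\,.
\]
\end{lemma}

\begin{proof}
Let $a(\rho)=\frac1{2\pi}\int_0^{2\pi}u(\rho,\vartheta)\dd\vartheta$. After subtracting a constant from $u$, we may assume that $a(R)=0$. Integrating the identity
\[
\rho^3|a'|^2-\rho|a|^2=\rho\,|a+\rho a'|^2-(\rho^2|a|^2)'
\]
over $(0,R)$ yields Hardy's inequality $\int_0^R|a|^2\rho\dd\rho\le\int_0^R|a'|^2\rho^3\dd\rho$. Moreover, $2\pi|a'|^2\le\int_0^{2\pi}|\partial_\rho u|^2\dd\vartheta$ by Jensen's inequality. Applying \eqref{eq:wirtinger} on each circle, we get
\[
\begin{split}
\int_{B_R}|u-\mean{u}|^2\dd x\le\int_{B_R}|u|^2\dd x
&\le\int_0^R\Big(2\pi|a|^2+\int_0^{2\pi}|\partial_\vartheta u|^2\dd\vartheta\Big)\rho\dd\rho\\
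&\le\int_{B_R}\big(\rho^2|\partial_\rho u|^2+|\partial_\vartheta u|^2\big)\dd x\,.
\end{split}
\]
The last integrand is $|x|^2|Du|^2$.
\end{proof}

\begin{proposition}\label{prop:bending}
For every $\nu\in C^1(B_1;S^2)$ and $0<h<1$,
\[
\int_{B_1}|D\nu|^2\dd x\ge C^*|\log h|-4\pi\int_h^1\big(|\mean{\nu}|-m_0\big)_+\frac{\mathrm{d}R}R\,.
\]
\end{proposition}

\begin{proof}
Since $|\nu|=1$, Lemma~\ref{lem:hardy} reads
\[
\pi R^2\big(1-|\mean{\nu}|^2\big)\le\int_{B_R}|x|^2|D\nu|^2\dd x\qquad\text{for }0<R<1\,.
\]
We multiply by $2R^{-3}$ and integrate over $R\in(h,1)$. By Fubini's theorem and $\int_{|x|}^\infty2R^{-3}\dd R=|x|^{-2}$, this gives
\[
2\pi\int_h^1\big(1-|\mean{\nu}|^2\big)\frac{\mathrm{d}R}R\le\int_{B_1}|D\nu|^2\dd x\,.
\]
The claim follows because $t^2\le m_0^2+2(t-m_0)_+$ for $0\le t\le1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
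The upper bound is Lemma~\ref{lem:upper}, and the middle inequality holds since $\A\subset\I$. For the lower bound, let $y\in\I$ have finite energy, and let $\e=\|g_y-g_0\|_{L^\infty(B_1\setminus B_h)}$. By Lemma~\ref{lem:mean},
\[
\int_h^1\big(|\mean{\nu}|-m_0\big)_+\frac{\mathrm{d}R}R\le1+\frac{2\e}{m_0^2}|\log h|\,.
\]
Proposition~\ref{prop:bending} and Young's inequality now give
\[
\begin{split}
h^{-2}I_h^\infty(y)&\ge C^*|\log h|-4\pi+\frac{\e^2}{h^2}-\frac{8\pi\e}{m_0^2}|\log h|\\
&\ge C^*|\log h|-4\pi-\frac{16\pi^2}{m_0^4}\,h^2|\log h|^2\,.
\end{split}
\]
Since $h|\log h|\le1$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Again only the lower bound remains to be shown. Let $y\in\I$ with $E:=\|\delta\|_{L^2(B_1)}<\infty$. The metric is now controlled on the whole disc, so we can use the identity
\[
\int_{B_R}\nu\dd x=\frac{V(R)}{m_0}+\int_{B_R}\Big(1-\frac J{m_0}\Big)\nu\dd x\,.
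\]
Together with \eqref{eq:hurwitz} and \eqref{eq:pointwise}, it implies
\[
\big(|\mean{\nu}|-m_0\big)_+\le\frac1{m_0^2}\Big(\frac1{2\pi}\int_0^{2\pi}\delta(R,\vartheta)\dd\vartheta+\mean{\delta}\Big)\,.
\]
By the Cauchy--Schwarz inequality, $\int_{B_1\setminus B_h}\delta\,|x|^{-2}\dd x\le\sqrt\pi\,E/h$ and $\mean{\delta}\le E/(\sqrt\pi R)$. Therefore
\[
\int_h^1\big(|\mean{\nu}|-m_0\big)_+\frac{\mathrm{d}R}R\le\frac{3E}{2\sqrt\pi\,m_0^2\,h}\,,
\]
and Proposition~\ref{prop:bending} yields
\[
h^{-2}I_h(y)\ge C^*|\log h|+\frac{E^2}{h^2}-\frac{6\sqrt\pi}{m_0^2}\,\frac Eh\ge C^*|\log h|-\frac{9\pi}{m_0^4}\,.\qedhere
\]
\end{proof}

\end{document}
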